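# The rigid analytical regulator and modular symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pál's $\infty$-adic analogue of Beilinson's theorem on the $K_2$ of elliptic curves over $\mathbb F_q(T)$. We expand the regulator of a symbol of modular units as a series whose coefficients are Hecke translates of one modular symbol, so the $L$-series appears without the Rankin–Selberg method. The proof also removes the central $L$-value from the formula and allows the trivial character.

*2020 Mathematics Subject Classification.* 11G05 (primary), 11G09, 11G40, 19F27 (secondary).

## 1. Introduction

**Motivation 1.1.** Hayes [8] proved Gross's refinement of Stark's conjecture for function fields, which expresses the derivative of a Stickelberger element through a Stark unit. Pál [15] found a counterpart for the $K_2$ of an elliptic curve over $\mathbb F_q(T)$. His proof has two main steps. The first applies the Rankin–Selberg method to double Eisenstein series. The second passes from the modular curve to the elliptic curve, using correspondences on $K_2$, étale Chern classes and a divisibility theorem for the $K_2$ of surfaces over finite fields. We know of no other proof.

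Here both steps are replaced by counting arguments. For the first we sort pairs of lattice vectors by their determinant. For the second we count the points in a fiber of the modular parameterization with a Newton polygon. We begin by recalling the regulator and the $L$-function.

**Notation 1.2.** Put $A=\mathbb F_q[T]$, $F=\mathbb F_q(T)$ and $F_\infty=\mathbb F_q((1/T))$. Let $\mathbb C_\infty$ be the completed algebraic closure of $F_\infty$, with $|T|=q$. For $0<\eta<1$ put $\mathcal U_\eta=\{c\in\mathbb C_\infty:|1-c|\le\eta\}$. Steinberg symbols are written $f\otimes g$. The tame symbol $\{f,g\}_x$ is normalized by $\{c,t\}_0=c$. By the $K_2$ of a smooth projective curve we mean the common kernel of the tame symbols on the $K_2$ of its function field.

Let $U$ be an annulus $r_1\le|t|\le r_2$ with $r_1,r_2\in q^{\mathbb Q}$. By Theorem 2.2 of [14] there is a unique bimultiplicative antisymmetric pairing $\mathcal O^*(U)\times\mathcal O^*(U)\to\mathbb C_\infty^*$ such that:

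- $(a)$ its value on rational functions $f,g$ is $\prod_{|x|<r_1}\{f,g\}_x$;
- $(b)$ its value on $f,g$ lies in $\mathcal U_\eta$ whenever $|1-f|\le\eta$ on $U$.

Let $E$ be an elliptic curve over $F$ with split multiplicative reduction at $\infty$. Let $\theta:\mathbb C_\infty^*\to E(\mathbb C_\infty)$ be its Tate uniformization, with period $q_E$ of absolute value $q^{-\nu}<1$. The regulator of $\kappa=\sum f_i\otimes g_i\in K_2(E_{F_\infty})$ is the product of the pairings of $f_i\circ\theta$ and $g_i\circ\theta$, taken on any annulus where these functions are invertible. This defines the homomorphism $\{\cdot\}:K_2(E_{F_\infty})\to F_\infty^*$ of [14] and [15].

**Definition 1.3.** Let $K$ be a number field with ring of integers $\Delta$. Let $\chi$ be a $K^*$-valued Galois character of $F$ of finite order which splits at $\infty$. Let $L$ be the extension it cuts out, with a fixed $F$-embedding into $F_\infty$. By linearity we get a map
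$$\{\cdot\}:K_2(E_L)\otimes K\to F_\infty^*\otimes K.$$
Let $\mathfrak m=(m)$, with $m\in A$ monic, be such that the conductor of $\chi$ divides $\mathfrak m$ and the conductor of $E$ divides $\mathfrak m\infty$. Through its values on geometric Frobenius elements, $\chi$ is a character of $(A/m)^*/\mathbb F_q^*$. We extend it by zero to a function on $A$.

The letter $n$ always denotes a monic polynomial, and $a_n\in\mathbb Z$ is the corresponding coefficient of the Hasse–Weil $L$-series of $E$. Let $G_\infty$ be the Galois group of the maximal abelian extension of $F$ unramified outside $\infty$. Class field theory identifies it with the profinite completion of the topological group $F_\infty^*/\mathbb F_q^*$. We normalize this identification so that the geometric Frobenius at a monic prime corresponds to that prime. For a finite quotient $G$ of $G_\infty$ put
$$\mathcal L^G_{\mathfrak m}(E,\chi,t)=\sum_n\chi(n)a_n[n]\,t^{\deg n}\in\Delta[G][[t]].$$
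This is the twisted Euler product over the primes not dividing $\mathfrak m\infty$, multiplied out. Let $I$ be the augmentation ideal of $\Delta[[G_\infty]]$, and identify $I/I^2$ with $G_\infty\otimes\Delta$ by $[g]-1\mapsto g$. The opposite choice in either identification only changes a sign, which has no effect on Theorem 1.5 or Corollary 1.6.

**Proposition 1.4.** *The series $\mathcal L^G_{\mathfrak m}(E,\chi,t)$ are polynomials, and their values at $t=1$ define an element $\mathcal L_{\mathfrak m}(E,\chi)$ of $I$. Its class $\mathcal L_{\mathfrak m}(E,\chi)'$ modulo $I^2$ lies in $F_\infty^*/\mathbb F_q^*\otimes\Delta$, and in this group*
$$\mathcal L_{\mathfrak m}(E,\chi)'=\lim_{d\to\infty}\sum_{\deg n\le d}n\otimes\chi(n)a_n.$$

This contains Propositions 1.7 and 1.9 of [15] for our field $F$. We will obtain it along the way to the main result:

**Theorem 1.5.** *For every $\chi$ as above, trivial or not, there is a $\kappa\in K_2(E_L)\otimes K$ such that $\{\kappa\}=\mathcal L_{\mathfrak m}(E,\chi)'$ in $F_\infty^*\otimes K$.*

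Multiplying $\kappa$ by the rational number $L(E,q^{-1})$ gives Theorem 1.10 of [15], which is stated there for non-trivial $\chi$:

**Corollary 1.6 (Pál).** *Some element $\kappa_E(\chi)\in K_2(E_L)\otimes K$ satisfies*
$$\{\kappa_E(\chi)\}=L(E,q^{-1})\,\mathcal L_{\mathfrak m}(E,\chi)'\quad\text{in }F_\infty^*\otimes K.$$

**Remarks 1.7.** No result proved in [15] is used below. Besides the definition of the regulator and formal properties of $K_2$, we quote only the facts on Drinfeld modular curves collected in Theorems 3.2 and 3.3. These are also needed in [15].

Several ideas have earlier sources. The modular units, the determinant estimate in Lemma 4.2 and the evaluation of tame symbols in Theorem 4.3 are adapted from Chapters 3 and 4 of [15]. For the boundary map at $\infty$, which records only the valuation of our regulator, Kondo and Yasuda [11] had already avoided the Rankin–Selberg method by means of Euler system relations. They too obtain the derivative of an $L$-function times a period, and they apply this to elliptic curves in [12].

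Modular symbols over $F$ are due to Teitelbaum [16]. Our sums over matrices of fixed determinant are close to the formulas for Hecke operators of Merel [13] and Armana [1]. Choosing a zeta element according to a modular symbol is a device of Kato [10]; see [4] for function fields. Lemma 2.3 is a variant of the compatibility of Kato's residue with norms [9] and of the invariance theorem of [14]. Our treatment of the cusps is a form of Bloch's trick [2].

**Contents 1.8.** In the second chapter we compute the regulator of a norm. In the third we deduce that the regulator of a push-forward to $E$ is a Petersson product. The fourth chapter expands the regulator of a symbol of modular units in modular symbols. In the last chapter we choose the symbol and prove Proposition 1.4 and Theorem 1.5.

## 2. The regulator and the norm map

**Notation 2.1.** Let $V=\mathbb C_\infty^*/\overline{\mathbb F}_q^{\,*}=\mathbb C_\infty^*\otimes\mathbb Q$, written additively, and let $\ell:\mathbb C_\infty^*\to V$ be the quotient map. The subgroups $\ell(\mathcal U_\eta)$ make $V$ a complete Hausdorff group, on which multiplication by any rational number is continuous. From now on regulators are composed with $\ell$. Nothing is lost, since $F_\infty^*\otimes K$ injects into $V\otimes\Delta=\mathbb C_\infty^*\otimes K$.

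We use the following standard properties of the norm, or transfer, on Quillen's $K_2$ along finite free ring extensions (see [17], Chapters III and V). It satisfies the projection formula, it is compatible with tame symbols, and it commutes with base change. For a finite map $\pi$ of smooth curves, base change has the following consequence. Let $P$ be a point of the target with values in a field $M$, lying over the generic point. If all points $Q$ of the fiber over $P$ are $M$-rational, then
$$(\pi_*k)(P)=\sum_Qk(Q)\quad\text{in }K_2(M),\tag{2.1.1}$$
where each $Q$ is counted with its multiplicity in the fiber.

**Definition 2.2.** Call a real number $r>0$ *generic* if $r\notin q^{\mathbb Q}$. For such $r$ let $\mathbb C_r$ be the ring of series $f=\sum_{i\in\mathbb Z}c_it^i$ over $\mathbb C_\infty$ with $|c_i|r^i\to0$ as $|i|\to\infty$. Put $|f|=\max|c_i|r^i$. A non-zero $f$ has a unique largest term, whose exponent we call $\operatorname{ind}(f)$. Hence $\mathbb C_r$ is a complete field, in which $\mathbb C_\infty(t)$ is dense. The integer $\operatorname{ind}(f)$ depends only on $|f|$ modulo $q^{\mathbb Q}$. For rational $f$ it is the number of zeros minus the number of poles in $|t|<r$.

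For rational $f,g$ put
$$\{f\otimes g\}_r=\sum_{|x|<r}\ell(\{f,g\}_x).$$
Property 1.2$(b)$, applied to a thin annulus around $|t|=r$, shows that this lies in $\ell(\mathcal U_\eta)$ whenever $|1-f|<\eta$. So the pairing extends by continuity to a homomorphism $\{\cdot\}_r:K_2(\mathbb C_r)\to V$. For $c\in\mathbb C_\infty^*$ we have
$$\{c\otimes g\}_r=\operatorname{ind}(g)\ell(c).$$
By rational approximation, $\{\cdot\}_r$ agrees with the pairing of Notation 1.2 on every annulus with $r_1<r<r_2$. In particular $\{\kappa\}=\{\theta^*\kappa\}_r$ for all $\kappa\in K_2(E_{F_\infty})$ and all generic $r$.

**Lemma 2.3.** *Let $s$ be generic, let $M$ be a finite extension of $\mathbb C_s$ with norm map $\operatorname{Nm}$, and let $x\in M$ have generic absolute value $r$. For $k\in K_2(\mathbb C_r)$ let $k(x)\in K_2(M)$ be its image under the substitution $t\mapsto x$. Then*
$$\{\operatorname{Nm}k(x)\}_s=\operatorname{ind}(\operatorname{Nm}x)\,\{k\}_r.$$

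*Proof.* We first show that for fixed $g\in M^*$ the homomorphism $y\mapsto\{\operatorname{Nm}(y\otimes g)\}_s$ is continuous on $M^*$. Choose a basis $b_1,\dots,b_j$ of $M$ over $\mathbb C_s$. Put $Y=\sum X_ib_i$ and $R=\mathbb C_s[X_1,\dots,X_j][1/\operatorname{Nm}Y]$. Then $Y$ and $g$ are units of $R\otimes_{\mathbb C_s}M$, so $\operatorname{Nm}(Y\otimes g)\in K_2(R)$ is defined.

The $K_2$ of a field is generated by symbols, and $K_2$ commutes with filtered colimits. So after inverting one more non-zero polynomial we have $\operatorname{Nm}(Y\otimes g)=\sum P_i\otimes Q_i$ with $P_i,Q_i\in R^*$. By base change,
$$\operatorname{Nm}(Y(\xi)\otimes g)=\sum P_i(\xi)\otimes Q_i(\xi)$$
for all $\xi\in\mathbb C_s^{\,j}$ outside a hypersurface. Our homomorphism is therefore continuous on a non-empty open set, and hence everywhere.

By continuity and antisymmetry we may now assume that $k$ comes from $K_2(\mathbb C_\infty(t))$. The relations
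$$\frac{t-a}{b-a}\otimes\frac{t-b}{a-b}=0\quad(a\ne b),\qquad(t-a)\otimes(a-t)=0$$
show that this group is generated by the symbols $c\otimes g$ with $c$ constant. For such a symbol the left hand side is $\operatorname{ind}(\operatorname{Nm}g(x))\ell(c)$, by the projection formula. Since $|g(x)|\in q^{\mathbb Q}|x|^{\operatorname{ind}(g)}$, this equals $\operatorname{ind}(\operatorname{Nm}x)\operatorname{ind}(g)\ell(c)$. $\square$

## 3. Modular units and the modular parameterization

**Notation 3.1.** Let $\Omega=\mathbb C_\infty-F_\infty$ be Drinfeld's upper half plane. We recall its relation to the Bruhat–Tits tree from [7], §1. An edge $e$ corresponds to an open annulus $\Omega_e\subset\Omega$, given by $q^{-1}<|t|<1$ in a coordinate $t=h(z)$ with $h\in GL_2(F_\infty)$. An orientation of $e$ specifies which complementary disc is $|t|\le q^{-1}$. The rest of $\Omega$ is a union of affinoids indexed by the vertices, and every $f\in\mathcal O^*(\Omega)$ has constant absolute value on each of them.

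For $f,g\in\mathcal O^*(\Omega)$ and an oriented edge $e$, define $\operatorname{ind}(f)(e)$ and $\{f\otimes g\}(e)$ by expanding in $t$ and applying Definition 2.2 with a generic $r\in(q^{-1},1)$. By rational approximation these do not depend on $h$ or $r$. By Weil reciprocity they change sign with the orientation. They are compatible with the action of $GL_2(F_\infty)$. The function $\log_q|f|$ on the vertices is harmonic, and $\operatorname{ind}(f)(e)$ is its increment along $e$.

Let $\Lambda\subset M_2(A)$ be the ring of matrices whose lower left entry is divisible by $m$. Put $\Gamma_0=\Lambda^*$ and $\Lambda_n=\{\delta\in\Lambda:\det\delta\in\mathbb F_q^*n\}$. The Drinfeld modular curve $X_0(\mathfrak m)$ is defined over $F$ and compactifies $\Gamma_0\backslash\Omega$.

**Theorem 3.2.** *There are a non-constant map $\pi:X_0(\mathfrak m)\to E$ over $F$ and a function $u\in\mathcal O^*(\Omega)$ such that:*

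- *$(i)$ $\pi(z)=\theta(u(z))$ for $z\in\Omega$, and $\pi$ sends every cusp to the origin;*
- *$(ii)$ $\phi=\operatorname{ind}(u)$ is non-zero, $\Gamma_0$-invariant, and finitely supported modulo $\Gamma_0$;*
- *$(iii)$ $\sum_{\delta\in\Gamma_0\backslash\Lambda_n}\phi(\delta e)=a_n\phi(e)$ for every $n$ prime to $m$.*

*Proof.* At the level given by the conductor, and for the strong Weil curve isogenous to $E$, this is the modularity theorem in the form of Gekeler and Reversat ([7], §§8–9), except that only the cusp $\infty$ is sent to the origin. The images of the other cusps are torsion points, because the cuspidal divisor class group is finite [6]. Compose with the projection from $X_0(\mathfrak m)$ and with an isogeny to $E$ killing these points. An isogeny of Tate curves lifts to a power map, so this replaces $u$ by a non-zero power. $\square$

Since $X_0(1)$ has genus zero, $m$ is not constant.

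Let $N$ be a monic multiple of $m$, and let $\Gamma$ be the kernel of $GL_2(A)\to GL_2(A/N)$. For a row vector $v=(a,b)$ put $v(z)=az+b$. For a non-zero $\alpha\in(A/N)^2$ with lift $v\in A^2$ put
$$\epsilon_\alpha(z)=v(z)\prod_{0\ne w\in NA^2}\Big(1+\frac{v(z)}{w(z)}\Big),\qquad f_\alpha=\epsilon_\alpha/\epsilon_{(1,0)}.$$
The $\epsilon_\alpha(z)$ are the non-zero $N$-torsion points of the Drinfeld module with lattice $N(Az+A)$. Let $H\subset F_\infty$ be the largest abelian extension of $F$ which splits at $\infty$ and has conductor dividing $N$. Its Galois group is $(A/N)^*/\mathbb F_q^*$, and it contains $L$.

**Theorem 3.3.** *The modular curve $Y(N)$ of full level $N$ over $F$ has field of constants $H$, and $Y(N)\otimes_H\mathbb C_\infty$ is the quotient of $\Omega$ by the free action of $\Gamma$. The ratios $\epsilon_\alpha/\epsilon_\beta$ are units on $Y(N)$. An upper triangular matrix $b\in GL_2(A/N)$ induces an automorphism of $Y(N)$ over $X_0(\mathfrak m)$ which sends $\epsilon_\alpha/\epsilon_\beta$ to $\epsilon_{\alpha b}/\epsilon_{\beta b}$. It acts on $H$ through $\det b$, for a suitable normalization of the reciprocity map.*

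*Proof.* See [3] and [5], Chapters V and VII. $\square$

**Definition 3.4.** Let $X(N)$ be the compactification of $Y(N)$, and write $\pi$ also for the induced map $X(N)\to E_H$. Let $\mathcal E$ be the set of unoriented edges of the tree. Let $\Phi$ be a $\Gamma$-invariant function on oriented edges, with values in a $\mathbb Q$-vector space, which changes sign with the orientation. Its Petersson product with $\phi$ is
$$\langle\Phi,\phi\rangle=\sum_{e\in\Gamma\backslash\mathcal E}\frac{\phi(e)\Phi(e)}{|\Gamma_e|},$$
where $\Gamma_e$ is the finite stabilizer of $e$. The sum is finite, and its terms do not depend on the orientations.

**Proposition 3.5.** *Let $k$ be a sum of symbols of units on $Y(N)$. Then $\pi_*k\in K_2(E_H)$ and*
$$\nu\,\{\pi_*k\}=\langle\{k\},\phi\rangle.$$

*Proof.* The tame symbols of $k$ are trivial away from the cusps. So those of $\pi_*k$ are trivial away from the origin, and then also at the origin by Weil reciprocity.

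Fix a generic $s$. Let $t_0$ be the variable of $\mathbb C_s$, and put
$$\Sigma=\{T^iq_E^{\,j}t_0:0\le i<\nu,\ j\in\mathbb Z\}.$$
This set contains exactly one element of each absolute value in $sq^{\mathbb Z}$. Its image $\theta(\Sigma)$ consists of $\nu$ points $P\in E(\mathbb C_s)$ lying over the generic point of $E_H$. By Definition 2.2 and rescaling, $\{(\pi_*k)(P)\}_s=\{\pi_*k\}$ for each of them.

Extend scalars to the completed algebraic closure of $\mathbb C_s$. Let $Z$ be the set of points $z$ of $\Omega$ with $u(z)\in\Sigma$, each counted with the order of vanishing of $u-u(z)$ at $z$. The uniformizations of $E$ and $Y(N)$ are étale, so $\Gamma\backslash Z$ is the union of the fibers of $\pi$ over $\theta(\Sigma)$, with multiplicities.

We count the points of $Z$. On the affinoid of a vertex, $|u|$ is a constant in $q^{\mathbb Q}$, so $Z$ does not meet it. On $\Omega_e$ a single term $ct^{\phi(e)}$ dominates the Laurent series of $u$. Let $y\in\Sigma$. The Newton polygon shows that $u-y$ has $|\phi(e)|$ zeros in $\Omega_e$ if $|y|$ lies between $|c|$ and $|c|q^{-\phi(e)}$, and none otherwise. Exactly $|\phi(e)|$ elements of $\Sigma$ meet this condition. So $\Omega_e$ contains $\phi(e)^2$ points of $Z$, all algebraic over $\mathbb C_s$.

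Choose a finite extension $M$ of $\mathbb C_s$, of degree $D$, containing representatives of $\Gamma\backslash Z$. Sum (2.1.1) over $P\in\theta(\Sigma)$ and apply $\{\operatorname{Nm}(\cdot)\}_s$. This gives
$$D\nu\,\{\pi_*k\}=\sum_{z\in\Gamma\backslash Z}\{\operatorname{Nm}k(z)\}_s.$$
Suppose that the representative $z$ lies in $\Omega_e$ and has coordinate $x$. Then $|x|^{\phi(e)}\in sq^{\mathbb Q}$, so $|x|$ is generic and $\phi(e)\operatorname{ind}(\operatorname{Nm}x)=D$. By Lemma 2.3 the term of $z$ is $D\phi(e)^{-1}\{k\}(e)$. The orbit of $e$ accounts for $\phi(e)^2/|\Gamma_e|$ terms, and the formula follows. $\square$

## 4. The limit formula

**Definition 4.1.** For non-zero $v,w\in A^2$ define the modular symbol
$$[v,w]=\operatorname{ind}\big(w(z)/v(z)\big).$$
This function on oriented edges is $1$ along the geodesic from the zero of $w$ to the zero of $v$, is $-1$ on the opposite edges, and vanishes elsewhere. Here the zero of $(a,b)$ is the end $-b/a\in\mathbb P^1(F)$. For $\delta\in M_2(A)$ with non-zero determinant we have $[v\delta,w\delta](e)=[v,w](\delta e)$.

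Call a function $\Psi:(A/N)^2\times(A/N)^2\to\Delta$ *admissible* if it vanishes when either argument is zero, and if its sum over either argument is zero when the other is fixed. We regard $\Psi$ also as a function on $A^2\times A^2$, and we put
$$k(\Psi)=\sum_{\alpha,\beta}\Psi(\alpha,\beta)\,f_\alpha\otimes f_\beta,\qquad
\Phi_n=\sum_{\substack{v,w\in A^2\\ \det(v,w)\in\mathbb F_q^*n}}\Psi(v,w)\,[v,w].$$
Here and below, terms with a zero coefficient are omitted.

For the rest of this chapter fix an admissible $\Psi$, an oriented edge $e$ with coordinate $t=h(z)$, and a generic $r\in(q^{-1},1)$. For $v\in A^2$ write $vh^{-1}=(v_1,v_0)$, and put
$$\tilde v=v_1t+v_0\in\mathbb C_r,\qquad\|v\|=|\tilde v|.$$
Then $\tilde v$ differs from $v(z)$ by a factor independent of $v$. For $v\ne0$ put $\tau(v)=\operatorname{ind}(\tilde v)\in\{0,1\}$. This number depends only on $\|v\|$, and
$$[v,w](e)=\tau(w)-\tau(v).$$
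Put $c_e=|\det h|/r$. From $\det(v,w)=(v_1w_0-v_0w_1)\det h$ we get
$$|\det(v,w)|\le c_e\|v\|\|w\|,\quad\text{with equality if }[v,w](e)\ne0.\tag{4.1.1}$$
The balls $B_R=\{v\in A^2:\|v\|\le R\}$ are finite groups. So (4.1.1) shows that the sum defining $\Phi_n(e)$ is finite. Fix $R_0$ such that $B_{R_0}$ maps onto $(A/N)^2$. Then $\Psi$ sums to zero, in either argument, over every coset of $B_{R_0}$.

**Lemma 4.2.** *Let $W$ be a complete Hausdorff $\Delta$-module whose topology is defined by submodules. Let $\lambda:F_\infty^*/\mathbb F_q^*\to W$ be a uniformly continuous function. Then both sides of the following formula converge, and*
$$\lim_{R\to\infty}\sum_{v,w\in B_R}\Psi(v,w)\,[v,w](e)\,\lambda(\det(v,w))
=\lim_{d\to\infty}\sum_{\deg n\le d}\Phi_n(e)\lambda(n).$$
*If $\lambda$ is constant, both sides are zero.*

*Proof.* Let $S(i,j)$ be the sum of the terms on the left with $\|v\|=i$ and $\|w\|=j$. The factor $[v,w](e)$ is the same in all these terms, and we may assume it is non-zero.

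If $i>R_0$, the set $\|v\|=i$ is a union of cosets of $B_{R_0}$. Fix $w$ and let $v$ run through one coset. By (4.1.1), $\det(v,w)$ changes only by factors in $\mathcal U_{R_0/i}$, while the coefficients $\Psi(v,w)$ add up to zero. Hence $S(i,j)\to0$ as $i\to\infty$, uniformly in $j$. The same holds with $i$ and $j$ exchanged.

Only finitely many pairs $(i,j)$ lie in a bounded region, so the family $S(i,j)$ is unconditionally summable in $W$. The left hand side sums it over the regions $\max(i,j)\le R$. By (4.1.1) the right hand side sums it over the regions $c_eij\le q^d$. So the two limits exist and agree. The last claim holds because $\sum_{v,w\in B_R}\Psi(v,w)(\tau(w)-\tau(v))=0$ for $R\ge R_0$. $\square$

**Theorem 4.3.** *In $V\otimes\Delta$ we have*
$$\{k(\Psi)\}(e)=\lim_{d\to\infty}\sum_{\deg n\le d}\Phi_n(e)\,\ell(n).$$

*Proof.* For $R\ge R_0$ and $\alpha\ne0$ let $p_{\alpha,R}$ be the product of the $\tilde v$ with $v\in B_R$ and $v\equiv\alpha$ modulo $N$. Up to a factor independent of $\alpha$, this is the partial product for $\epsilon_\alpha$ taken over $B_R\cap NA^2$. Hence $p_{\alpha,R}/p_{(1,0),R}\to f_\alpha$ in $\mathbb C_r$. By admissibility the common denominator drops out of the sum of symbols. The continuity of the regulator therefore gives
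$$\{k(\Psi)\}(e)=\lim_{R\to\infty}\sum_{v,w\in B_R}\Psi(v,w)\,\{\tilde v\otimes\tilde w\}_r.$$

The polynomial $\tilde v$ has a zero in $|t|<r$ exactly when $\tau(v)=1$. So the product of the tame symbols of $\tilde v$ and $\tilde w$ in this disc is
$$1,\qquad\frac{v_0w_1-v_1w_0}{w_1},\qquad\frac{v_1}{v_1w_0-v_0w_1},\qquad-\frac{v_1}{w_1}$$
when $(\tau(v),\tau(w))$ is $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, respectively. Put $\mu(v)=\ell(v_1\det h)$ if $\tau(v)=1$, and $\mu(v)=0$ otherwise. In all four cases
$$\{\tilde v\otimes\tilde w\}_r=[v,w](e)\,\ell(\det(v,w))+\mu(v)-\mu(w).$$
Each of the last two terms depends on one vector only, so by admissibility it contributes zero to the sum. Now apply Lemma 4.2 with $\lambda=\ell$. $\square$

## 5. Hecke operators and the $\infty$-adic $L$-function

**Lemma 5.1.** *Let $\mathbf w=(0,1)$. There is a $\gamma\in\Gamma_0$ such that, with $\mathbf v=\mathbf w\gamma$, the sum*
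$$\omega=\sum_{e\in\mathcal E}[\mathbf v,\mathbf w](e)\,\phi(e)$$
*has finitely many non-zero terms and is not zero.*

*Proof.* Suppose that the harmonic function $\log_q|u|$ on the vertices were $\Gamma_0$-invariant. The quotient graph is connected, and by 3.2$(ii)$ the function changes along only finitely many of its edges. It would then attain a maximum and so be constant, contradicting $\phi\ne0$. Hence for some $\gamma\in\Gamma_0$ the constant $u(\gamma z)/u(z)\in q_E^{\mathbb Z}$ is not $1$.

The edges of the standard half-line towards $\infty$ are pairwise inequivalent under $GL_2(A)$, so $\phi$ vanishes on almost all of them. Thus $\log_q|u|$ is eventually constant towards each of the ends $\infty$ and $\gamma^{-1}\infty$. By the choice of $\gamma$ the two constants differ. These ends are the zeros of $\mathbf w$ and $\mathbf v$, so the sum $\omega$ telescopes to the difference of the two constants. $\square$

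**Definition 5.2.** Fix such a $\gamma$, and let $g$ be the matrix with rows $\mathbf v$ and $\mathbf w$. Since $\omega\ne0$, we have $\det g\ne0$. Let $n_0$ be the monic generator of $(\det g)$, and from now on take $N=mn_0$. Define a function on $A^2\times A^2$ by
$$\Psi_0(\mathbf v\delta,\mathbf w\delta)=\chi(\det\delta)\qquad(\delta\in\Lambda),$$
and by $\Psi_0=0$ on all other pairs. It is periodic modulo $N$, because $Ng^{-1}\in mM_2(A)$. Put
$$\Psi(v,w)=\Psi_0(v,w)-\Psi_0(w,v).$$

**Lemma 5.3.** *The function $\Psi$ is admissible, and $\pi_*k(\Psi)$ comes from $K_2(E_L)\otimes K$.*

*Proof.* If $\chi(\det\delta)\ne0$, then $\delta$ is invertible modulo $m$, so $\mathbf v\delta$ and $\mathbf w\delta$ are non-zero modulo $N$. Hence $\Psi$ vanishes when an argument is zero modulo $N$.

Let $\overline\Lambda$ be the image of $\Lambda$ in $M_2(A/N)$. Let $j$ be the order of the kernel of the additive map $\delta\mapsto g\delta$ from $\overline\Lambda$ to $M_2(A/N)$. Then
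$$j\,\Psi_0(\alpha,\beta)=\sum_{\substack{\delta\in\overline\Lambda\\ \mathbf w\gamma\delta=\alpha,\ \mathbf w\delta=\beta}}\chi(\det\delta).$$
Since $\chi(\det\gamma)=1$, the substitution $\delta\mapsto\gamma\delta$ gives $\sum_\beta\Psi_0(\alpha,\beta)=\sum_\beta\Psi_0(\beta,\alpha)$. So $\Psi$ is admissible.

Now let $b=\operatorname{diag}(1,a)$, where $a\in(A/N)^*$ and $\chi(a)=1$. The substitution $\delta\mapsto\delta b$ gives $\Psi(\alpha b,\beta b)=\Psi(\alpha,\beta)$. By Theorem 3.3 the matrix $b$ sends $f_\alpha$ to $f_{\alpha b}$, so it fixes $k(\Psi)$. These matrices act over $X_0(\mathfrak m)$ and induce all elements of $\operatorname{Gal}(H|L)$. Therefore $\pi_*k(\Psi)\in K_2(E_H)\otimes K$ is invariant under this group. It is then the base change of its norm to $K_2(E_L)\otimes K$, divided by $[H:L]$. $\square$

**Proposition 5.4.** *Put $C=2[\Gamma_0:\Gamma]\omega$, a non-zero integer. Then $\Phi_n=0$ unless $n_0$ divides $n$, and for every $n$ we have*
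$$\langle\Phi_{n_0n},\phi\rangle=C\chi(n)a_n.$$

*Proof.* We have $\det(\mathbf v\delta,\mathbf w\delta)=\det g\det\delta$ and $[w,v]=-[v,w]$. This gives the first claim, together with the formula
$$\Phi_{n_0n}(e)=2\chi(n)\sum_{\delta\in\Lambda_n}[\mathbf v,\mathbf w](\delta e).$$
We may assume that $n$ is prime to $m$, since otherwise $\chi(n)=0$. The group $\Gamma$ acts freely on $\Lambda_n$ from the right. Unfolding the finite sum which defines the Petersson product, we get
$$\begin{aligned}
\langle\Phi_{n_0n},\phi\rangle
&=2\chi(n)\sum_{\delta\in\Lambda_n/\Gamma}\ \sum_{e\in\mathcal E}[\mathbf v,\mathbf w](\delta e)\,\phi(e)\\
&=2\chi(n)\sum_{e\in\mathcal E}[\mathbf v,\mathbf w](e)\sum_{\delta\in\Lambda_n/\Gamma}\phi(\delta^{-1}e).
\end{aligned}$$
The adjugate of $\delta$ acts on the tree as $\delta^{-1}$, and taking adjugates is a bijection from $\Lambda_n/\Gamma$ to $\Gamma\backslash\Lambda_n$. By 3.2$(iii)$ the inner sum is therefore $[\Gamma_0:\Gamma]a_n\phi(e)$. $\square$

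**Proof of Proposition 1.4.** Apply Lemma 4.2 to the discrete module $W=K[G]$ and the function $\lambda(y)=[y/n_0]$, and take the Petersson product with $\phi$. Only finitely many edges are involved. By Proposition 5.4 the sums $\sum_{\deg n\le d}\chi(n)a_n[n]$ are eventually constant, so $\mathcal L^G_{\mathfrak m}(E,\chi,t)$ is a polynomial. In the same way the case $\lambda=1$ gives
$$\sum_{\deg n\le d}\chi(n)a_n=0\quad\text{for all large }d.\tag{5.4.1}$$
Hence $\mathcal L_{\mathfrak m}(E,\chi)\in I$.

Put $s_d=\sum_{\deg n\le d}n\otimes\chi(n)a_n$. For each $G$ and all large $d$, the elements $s_d$ and $\mathcal L_{\mathfrak m}(E,\chi)'$ have the same image in $G\otimes\Delta$. So $s_d\to\mathcal L_{\mathfrak m}(E,\chi)'$ in $G_\infty\otimes\Delta$. The group $F_\infty^*/\mathbb F_q^*$ is the product of $T^{\mathbb Z}$ and the profinite group of $1$-units. The component of $s_d$ in $T^{\mathbb Z}\otimes\Delta$ is eventually constant by (5.4.1). So the convergence already takes place in $F_\infty^*/\mathbb F_q^*\otimes\Delta$. $\square$

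**Proof of Theorem 1.5.** By Proposition 3.5, Theorem 4.3 and Proposition 5.4,
$$\nu\,\{\pi_*k(\Psi)\}=\langle\{k(\Psi)\},\phi\rangle
=C\lim_{d\to\infty}\sum_{\deg n\le d}\chi(n)a_n\big(\ell(n_0)+\ell(n)\big).$$
The terms with $\ell(n_0)$ cancel by (5.4.1). By Proposition 1.4 the remaining limit is the image of $\mathcal L_{\mathfrak m}(E,\chi)'$ in $V\otimes\Delta$. By Lemma 5.3 there is a $\kappa\in K_2(E_L)\otimes K$ whose base change to $H$ is $\nu C^{-1}\pi_*k(\Psi)$. It satisfies $\{\kappa\}=\mathcal L_{\mathfrak m}(E,\chi)'$ in $V\otimes\Delta$, and hence in $F_\infty^*\otimes K$. $\square$
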